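\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{Differentially Private Minimum Cut in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a cut of weight within an additive $O(\log n/\eps)$ of the minimum can be released under pure $\eps$-differential privacy in near-linear expected time. This error is optimal. Gupta et al.\ attained it in 2010 in exponential time, and to our knowledge the best error in polynomial time was $\tilde O(n/\eps)$. At the core of the algorithm is an $O(m\log n)$ time procedure that samples from the exponential mechanism restricted to the cuts that cross at most two edges of a given tree. We also obtain a pure private minimum $k$-cut with error $O(k\log n/\eps)$ in $n^{O(k)}$ expected time.
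\end{abstract}

\section{Introduction}
Minimum cut was among the first optimization problems to be studied under differential privacy~\cite{DMNS}. The vertex set $V=\{1,\dots,n\}$ is public and the edge weights $w$ are private. Two inputs are \emph{neighbors} if $\|w-w'\|_1\le1$, so in particular a unit edge may be added or deleted. An algorithm $\mathcal A$ is \emph{$(\eps,\delta)$-private} if
\[
\Pr[\mathcal A(w)\in X]\le e^{\eps}\Pr[\mathcal A(w')\in X]+\delta
\]
for all neighbors and all sets $X$ of outputs. The case $\delta=0$ is called \emph{pure} privacy, or $\eps$-privacy. The algorithm must output a cut, and its \emph{error} is the weight of that cut minus the weight of a minimum cut. Earlier work has taken three routes.

\medskip\noindent
{\bf The exponential-mechanism approach.}
The exponential mechanism of McSherry and Talwar~\cite{MT} outputs a cut of weight $c$ with probability proportional to $e^{-\Theta(\eps c)}$. There are exponentially many cuts, so its generic error bound is $O(n/\eps)$. In 2010, Gupta, Ligett, McSherry, Roth and Talwar~\cite{GLMRT} showed that the error drops to $O(\log n/\eps)$ if the graph is first \emph{padded}, privately, so that its minimum cut is $\Omega(\log n/\eps)$. They also proved that every $\eps$-private algorithm has expected error $\Omega(\log n/\eps)$ when $3\ln n/n<\eps<1/12$. Their algorithm ranges over all cuts and takes exponential time.

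\medskip\noindent
{\bf The enumeration approach.}
After padding, nearly all the probability lies on cuts within a constant factor of the minimum. These can be listed in polynomial time by random contraction~\cite{KS}, and Gupta et al.\ showed that sampling from the list is $(\eps,\delta)$-private with $\delta=1/\mathrm{poly}(n)$. Pure privacy is lost. The usual repair, mixing in a uniformly random output, needs $\delta$ to be exponentially small in $n$.

\medskip\noindent
{\bf The noise-addition approach.}
Dalirrooyfard, Mitrovi\'c and Nevmyvaka~\cite{DMN} obtained a pure private minimum $st$-cut by adding edges of random weight. Building on this, Aamand et al.~\cite{GH} constructed private Gomory--Hu trees, which give a pure private minimum cut in polynomial time with error $\tilde O(n/\eps)$. This is the best bound we know of, and it leaves open whether an efficient pure algorithm can have polylogarithmic error.

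\medskip
Three things stand in the way of a fast implementation of the first approach.
(1)~The probability may be spread over $\Theta(n^2)$ near-minimum cuts, too many to list.
(2)~Each of the remaining cuts, however unlikely, must receive its probability up to a small \emph{multiplicative} error.
(3)~The padding step is itself private, so it sometimes fails, and giving up in that event would violate pure privacy.

\subsection{Our result and techniques}
We assume that the weights are nonnegative integers, that $\eps\le1$, and that the weights and $1/\eps$ are polynomially bounded in $n$. Let $m$ be the number of edges plus $n$. We count arithmetic on reals, evaluating $\exp$ and $\ln$, and tossing a coin of a given bias as unit-cost operations. As usual, privacy refers to the output and not to the running time.

\begin{theorem}\label{thm:main}
There is an $\eps$-private algorithm for minimum cut whose error is $O(\log n/\eps)$, both in expectation and with probability $1-O(n^{-2})$. It computes $O(\log n)$ exact non-private minimum cuts in graphs with $O(m)$ edges and spends $O(m\log^2n)$ further expected time.
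\end{theorem}

Henzinger, Li, Rao and Wang~\cite{HLRW} compute a minimum cut of a weighted graph deterministically in $\tilde O(m)$ time, so the total expected time is $\tilde O(m)$. We are not aware of an earlier near-linear time algorithm with this error even for $\delta=1/\mathrm{poly}(n)$.

For (1) we use the main idea of Gawrychowski, Mozes and Weimann~\cite{GMW}. Karger~\cite{Karger} showed that every near-minimum cut \emph{2-respects} (crosses at most two edges of) one of $O(\log n)$ spanning trees. Gawrychowski et al.\ find the lightest such cut through a \emph{bipartite problem} on two trees. They divide the first tree along heavy paths, and shrink the second to a \emph{topologically induced} tree by merging edges that the current subproblem cannot tell apart. Merged edges behave identically from then on. We can therefore keep the sum of their exponentiated costs where they keep the minimum, and so sum over all $\Theta(n^2)$ cuts in $O(m\log n)$ time. Other fast algorithms for 2-respecting cuts~\cite{MN,GhH} discard cuts that are not optimal, and do not yield such sums. Shrinking a second tree while maintaining counts is also used for the triplet distance~\cite{BM}.

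For (2) we cut each tree edge independently with small probability. This proposes every heavy cut often enough, and rejection sampling removes the excess. Random tree edges were used to sample cuts by Cen et al.~\cite{CHLP} for network unreliability, and multiplicatively accurate samplers were used for pure privacy by Bassily, Smith and Thakurta~\cite{BST}.

For (3) we give an exact sampler that works on every graph. Its running time is exponential in the weight that the graph lacks for a large tree packing. This quantity has low sensitivity, so the padding step can be penalized by it. A slow instance is then chosen so rarely that the exponential cancels.

\subsection{Application to minimum $k$-cut}
A \emph{$k$-cut} is a partition of $V$ into $k$ nonempty parts. Chandra, Dinitz, Fan and Zou~\cite{CDFZ} extended the exponential-mechanism approach to $k$-cuts and showed that the optimal error is $\Theta(k\log n)$ for fixed $\eps$. Our exact sampler makes this approach polynomial for every fixed $k$ while keeping privacy pure.

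\begin{theorem}\label{thm:k}
For $2\le k\le n$ there is an $\eps$-private algorithm for minimum $k$-cut that runs in $n^{O(k)}$ expected time and has error $O(k\log n/\eps)$, both in expectation and with probability $1-O(n^{-2})$.
\end{theorem}

\section{Preliminaries}
A \emph{weighting} $x$ gives a nonnegative weight to each pair of vertices. All our weightings have $O(m)$ nonzero weights, which are polynomially bounded integers after scaling. For a partition $Q$ of $V$ with $|Q|$ parts, $x(Q)$ is the total weight between different parts. For a given $k$ we write
\[
\lambda=\lambda(x)=\min_P x(P),\qquad Z=\sum_P e^{-x(P)},\qquad \mu_x(P)=e^{-x(P)}/Z,\qquad \ell=\lceil\ln (nk)\rceil,
\]
where $P$ ranges over the $k$-cuts. Note that $Z\ge e^{-\lambda}$. A \emph{cut} is a 2-cut. We identify it with its side $S$ that avoids vertex $1$, and we set $x(\emptyset)=0$.

A \emph{spanning tree} is any tree on $V$, rooted at vertex $1$; it may use pairs of weight zero. We write $h_T(Q)$ for the number of edges of $T$ between different parts of $Q$. In any rooted tree, $T_y$ is the set of descendants of $y$, including $y$.

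\subsection{Tree packings}
We need a fast packing for $k=2$ and an exact packing for general $k$.

\begin{lemma}\label{lem:fastpack}
Let $k=2$, let $\lambda>0$ be given, and let $\delta\ge n^{-O(1)}$. In $O(m\log^2 n)$ expected time we can draw $O(\log n)$ spanning trees such that, for each cut $S$, with probability at least $1-\delta$ one of them has $h_T(S)\le2.9\,x(S)/\lambda$.
\end{lemma}
\begin{proof}
Lower every weight above $\lambda$ to $\lambda$. The minimum cut is still $\lambda$, and no cut gets heavier. Now run Karger's construction as implemented in~\cite[proof of Theorem~3]{GMW}. No edge is heavier than the minimum cut, so none needs to be contracted. In $O(m\log^2n)$ time the construction gives a multigraph $H$ and a fractional packing of spanning trees of $H$, with the following guarantee. With probability at least $1-\delta/2$, for a scaling factor $p$, each cut of weight $c$ has at most $\frac{66}{65}pc$ edges in $H$, the minimum cut of $H$ is $c'\ge\frac{64}{65}p\lambda$, and the packing has weight at least $3c'/8$. (If no packing is produced, we return arbitrary trees.)

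In this event a tree drawn in proportion to its weight in the packing has
\[
\E[h_T(S)]\le\tfrac{66}{64}\cdot\tfrac83\cdot x(S)/\lambda=2.75\,x(S)/\lambda.
\]
By Markov's inequality it violates the required bound with probability at most $2.75/2.9$. Drawing $O(\log(1/\delta))$ trees independently completes the proof.
\end{proof}

\begin{definition}[deficiency]
For $\tau>0$ let $\psi_\tau(x)=\max_Q\big(\tau(|Q|-1)-x(Q)\big)$, where $Q$ ranges over all partitions of $V$. The \emph{excess} of $x$ is $\xi(x)=\max\{0,\psi_\ell(x)-k\ell\}$.
\end{definition}

The next lemma is a form of the packings used for $k$-cuts by Chekuri, Quanrud and Xu~\cite{CQX}.

\begin{lemma}\label{lem:exactpack}
For rational $\tau>0$ we can compute in polynomial time the value $\psi_\tau(x)$ and an explicit distribution on spanning trees with $\E[h_T(P)]\le(x(P)+\psi_\tau(x))/\tau$ for every partition $P$. Moreover, if $\tau\le\lambda/(2k)$ then $\psi_\tau(x)\le k\tau$. In particular, $\xi(x)=0$ whenever $\lambda\ge2k\ell$.
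\end{lemma}
\begin{proof}
Consider the distributions on forests in which each pair $e$ appears with probability at most $x_e/\tau$. By Edmonds' theorem on matroid polyhedra~\cite{Edmonds}, the largest possible expected number of edges is
\[
\min_Q\big(n-|Q|+x(Q)/\tau\big)=n-1-\psi_\tau(x)/\tau.
\]
Cunningham's algorithm~\cite{Cunningham} finds an optimal distribution, as an explicit list of forests, in polynomial time. Extend each forest arbitrarily to a spanning tree. In expectation, at most $x(P)/\tau$ forest edges cross $P$, and $\psi_\tau(x)/\tau$ edges are added.

Now let $\tau\le\lambda/(2k)$. A partition with fewer than $k$ parts contributes at most $k\tau$ to the maximum defining $\psi_\tau$. If $|Q|\ge k$, keep the $k-1$ parts with the lightest boundaries and merge the others. This is a $k$-cut of weight at most $2(k-1)x(Q)/|Q|$. Hence $x(Q)\ge|Q|\lambda/(2k)\ge\tau|Q|$, and the contribution of $Q$ is negative.
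\end{proof}

\subsection{Topologically induced subtrees}
A \emph{valued tree} $U$ is a rooted tree with a nonnegative value at each node. A \emph{link} has a positive multiplier and an endpoint in $U$. To \emph{apply} a set $L$ of links is to multiply the value of each node $z$ by the multipliers of all links of $L$ that end in $U_z$. This takes $O(|U|+|L|)$ time, bottom up. We write $U[L]$ for the sum of all values after $L$ is applied. The following is the analogue for sums of the induced trees of~\cite{GMW}.

\begin{lemma}\label{lem:induced}
Given $U$ and $L$, we can build in $O(|U|+|L|)$ time a valued tree $U^L$ that has at most $2|L|+2$ nodes, contains the endpoints of $L$, and satisfies $U^L[L']=U[L']$ for every $L'\subseteq L$.
\end{lemma}
\begin{proof}
The \emph{trace} of a node is the set of endpoints of $L$ in its subtree. Applying $L'$ multiplies nodes with equal traces by equal factors. So it is enough to preserve, for each trace, the total value of the nodes having it.

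Keep the endpoints and the nodes that have at least two children with nonempty trace, together with their ancestor relation. At most $2|L|$ nodes are kept. Every other node with nonempty trace has the same trace as its highest kept descendant, and we add its value to that descendant. Finally, add a new root of value zero, and give it one more child: a leaf holding the total value of the nodes with empty trace. One bottom-up traversal does all of this.
\end{proof}

\section{Sampling a 2-respecting Cut}
Fix a weighting $x$, a spanning tree $T$ and a number $\theta$. Let $S_y=T_y$ for $y\ne1$, and let $S_1=\emptyset$. Every cut that 2-respects $T$ equals $S_y\triangle S_z$ for exactly two ordered pairs $(y,z)$, and every pair with $y\ne z$ gives such a cut. Define
\[
M(y,z)=\exp\big(-x(S_y\triangle S_z)-\theta\,[y=z]\big),
\]
where $[\cdot]$ is the indicator of a condition. The term with $\theta$ will suppress the pairs $(y,y)$, which give the empty set. This section proves the following.

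\begin{theorem}\label{thm:two}
The sum $\sum_{y,z}M(y,z)$ can be computed deterministically in $O(m\log n)$ time. After that, a pair $(y,z)$ can be drawn with probability proportional to $M(y,z)$ in $O(m)$ time.
\end{theorem}

\subsection{Reduction to a bipartite problem}
\begin{definition}[The bipartite sum problem]
We are given a rooted tree $R$, a valued tree $U$, and a set $L$ of links, each starting at a node of $R$ and ending at a node of $U$. Let $L_y$ be the set of links starting in $R_y$. The task is to compute $U[L_y]$ for every node $y$ of $R$. The size of the problem is $|R|+|U|+|L|$.
\end{definition}

In~\cite{GMW}, nested and independent pairs of tree edges are treated separately. By allowing multipliers on both sides of $1$ we can treat them together.

\begin{lemma}\label{lem:reduction}
In $O(m)$ time we can compute all the weights $x(S_y)$ and a bipartite sum problem of size $O(m)$ on two copies of $T$ such that, for all $y$ and $z$, the value of $z$ after applying $L_y$ is $e^{x(S_y)}M(y,z)$.
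\end{lemma}
\begin{proof}
For an edge $e=\{u,v\}$ let $a$ be the lowest common ancestor of $u$ and $v$. All these ancestors can be found in $O(m)$ time~\cite{HT}. The indicator that $e$ crosses $S_y$ is
\[
\chi_y(e)=[u\in T_y]+[v\in T_y]-2[a\in T_y],
\]
and this is also correct for $y=1$. Thus subtree sums give all the weights $x(S_y)$. An edge crosses $S_y\triangle S_z$ if and only if it crosses exactly one of the two sets, so
\[
x(S_y\triangle S_z)=x(S_y)+x(S_z)-2\sum_e x_e\,\chi_y(e)\chi_z(e).
\]
Next, $[y=z]=\sum_v[y=v][z=v]$, and $[y=v]=[v\in T_y]-[\mathrm{parent}(v)\in T_y]$, with the last term omitted for $v=1$. Expanding all the products gives
\[
-\ln M(y,z)=x(S_y)+x(S_z)+\sum_i\beta_i\,[u_i\in T_y]\,[v_i\in T_z].
\]
The sum has nine terms per edge and at most four per vertex, and the triples $(\beta_i,u_i,v_i)$ do not depend on $y$ or $z$. Give node $z$ the value $e^{-x(S_z)}$, and for each $i$ create a link from $u_i$ to $v_i$ with multiplier $e^{-\beta_i}$.
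\end{proof}

\subsection{Solving the bipartite problem}
\begin{lemma}\label{lem:bipartite}
The bipartite sum problem of size $N$ takes $O(N\log N)$ time.
\end{lemma}
\begin{proof}
We follow the recursion of~\cite{GMW}. Move the start of each link to a new leaf below its old start, and insert nodes to make $R$ binary. This adds $O(N)$ nodes and changes $L_y$ for no original node $y$. At most one link now starts at each node.

The \emph{heavy} child of a node is a child with the largest subtree, and the other child, if any, is \emph{light}. A \emph{fragment} $F$ consists of a path $y_1,\dots,y_t$, in which each node is the heavy child of the previous one, together with the subtrees of the light children of these nodes. Every full subtree is a fragment. Let $L(F)$ be the links starting in $F$. Let $L_\downarrow(F)$ be the links starting in the subtree of the heavy child of $y_t$, or $\emptyset$ if $y_t$ is a leaf.

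A recursive call receives $F$ and two valued trees $U_1,U_2$ of size $O(|F|)$ such that
\begin{equation}\label{eq:inv}
U_1[L']=U[L']\quad\text{and}\quad U_2[L']=U[L'\cup L_\downarrow(F)]\qquad\text{for all }L'\subseteq L(F).
\end{equation}
The first call has $F=R$ and $U_1=U_2=U^L$.

Let $i$ be the least index such that $y_1,\dots,y_i$ and their light subtrees hold more than half of the nodes of $F$. Put $K=L_{y_i}\cap L(F)$. Then $L_{y_i}=K\cup L_\downarrow(F)$, so we report $U_2[K]$ as the answer for $y_i$. Removing $y_i$ leaves at most three fragments, and we give them the following pairs of trees.
\begin{enumerate}
\item The fragment on $y_1,\dots,y_{i-1}$ has $L_\downarrow=K\cup L_\downarrow(F)$. It gets $U_1$, and $U_2$ with $K$ applied.
\item The fragment on $y_{i+1},\dots,y_t$ has $L_\downarrow=L_\downarrow(F)$. It gets $U_1$ and $U_2$.
\item The subtree of the light child of $y_i$ has $L_\downarrow=\emptyset$. It gets two copies of $U_1$.
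\end{enumerate}
In each case \eqref{eq:inv} holds for the new fragment $F'$. Before recursing we shrink both trees by Lemma~\ref{lem:induced} with the links $L(F')$. This preserves \eqref{eq:inv} and brings their size down to $O(|F'|)$. Every node of $R$ is answered in exactly one call.

Apart from recursion, a call takes $O(|F|)$ time. The first two fragments have at most $|F|/2$ nodes. So does the third if $F$ is a full subtree, and the third is always a full subtree itself. Hence the size at least halves over any two consecutive levels. There are $O(\log N)$ levels, and the fragments on one level are disjoint, so the total time is $O(N\log N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Lemmas~\ref{lem:reduction} and~\ref{lem:bipartite} give every row sum $\sum_zM(y,z)=e^{-x(S_y)}U[L_y]$. To sample, draw $y$ in proportion to its row sum, apply $L_y$ to a copy of $U$, and draw $z$ in proportion to its value.
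\end{proof}

\section{Sampling from All Cuts}
We give two samplers for $\mu_x$. Both use the following \emph{random coloring} of a spanning tree $T$ with colors $1,\dots,k$. The root gets color $1$. Going down the tree, each vertex takes the color of its parent with relative weight $1$, and each other color with relative weight $e^{-\ell}$. A coloring with $h$ bichromatic tree edges then has probability $e^{-\ell h}/A$, where
\[
A=(1+(k-1)e^{-\ell})^{n-1}\le e.
\]
We identify a $k$-cut with the coloring that numbers its parts in the order of their smallest vertices.

\subsection{Arbitrary weightings}
\begin{lemma}\label{lem:slow}
Let $B=e^{1+3k\ell}$.
\begin{enumerate}
\item[(a)] Given $\lambda$, we can sample exactly from $\mu_x$ in expected time $Be^{\xi(x)}n^{O(1)}$, where the exponent is an absolute constant.
\item[(b)] If $\lambda\ge4k\ell$, then $\sum_Pe^{-(x(P)-\lambda)/2}\le B$. Consequently $Z\le Be^{-\lambda}$, and $P\sim\mu_x$ satisfies $\Pr[x(P)\ge\lambda+\gamma]\le Be^{-\gamma/2}$ for all $\gamma\ge0$.
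\end{enumerate}
\end{lemma}
\begin{proof}
Put $\tau=\max\{\ell,\lambda/(2k)\}$ and $\rho=\ell/\tau\le1$. Then $\rho\lambda\le2k\ell$. Also $\rho\psi_\tau(x)\le k\ell+\xi(x)$, by the definition of $\xi$ if $\tau=\ell$ and by Lemma~\ref{lem:exactpack} otherwise. Draw a tree from the distribution of Lemma~\ref{lem:exactpack} and color it randomly. By Jensen's inequality, a $k$-cut $P$ is obtained with probability
\begin{equation}\label{eq:q}
q(P)=\frac{\E[e^{-\ell h_T(P)}]}{A}\ \ge\ e^{-1-\rho(x(P)+\psi_\tau(x))}\ \ge\ \frac{e^{-\rho(x(P)-\lambda)}}{Be^{\xi(x)}}.
\end{equation}

For (a), reject the coloring if it is not a $k$-cut. Otherwise compute $q(P)$ from the explicit list of trees, and accept $P$ with probability $e^{-(x(P)-\lambda)}/(Be^{\xi(x)}q(P))$. This is at most $1$ by \eqref{eq:q}. One trial outputs $P$ with probability $e^{-(x(P)-\lambda)}/(Be^{\xi(x)})$, so repeating until acceptance samples from $\mu_x$. A minimum $k$-cut alone contributes $1/(Be^{\xi(x)})$ to the probability that a trial succeeds, which gives the time bound.

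For (b), we have $\rho\le1/2$ and $\xi(x)=0$. Sum \eqref{eq:q} over $P$ and use $\sum_Pq(P)\le1$. It follows that the $k$-cuts of weight at least $\lambda+\gamma$ contribute at most $Be^{-\lambda-\gamma/2}$ to $Z$. Taking $\gamma=0$ bounds $Z$, and dividing by $Z\ge e^{-\lambda}$ bounds the probability.
\end{proof}

\subsection{Highly connected weightings}
\begin{lemma}\label{lem:fast}
Let $k=2$, $\lambda\ge100\ell$ and $n^{-O(1)}\le\eta\le1$. Given a minimum cut $S^*$, we can draw in $O(m\log^2n)$ expected time a cut from a distribution $\tilde\mu$ such that
\[
e^{-\eta}\mu_x(S)\le\tilde\mu(S)\le e^{\eta}\mu_x(S)\qquad\text{for every cut }S.
\]
\end{lemma}
\begin{proof}
Here $B=n^{O(1)}$. Draw trees by Lemma~\ref{lem:fastpack} with $\delta=\eta/B$, and add a spanning tree that crosses $S^*$ exactly once. Call this collection $\mathcal T$, and let $s=O(\log n)$ be its size. Preprocess each tree by Theorem~\ref{thm:two} with $\theta=\lambda+\ln n$. So far we have spent $O(m\log^2n)$ expected time.

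Each $T\in\mathcal T$ supplies two groups of items. The first holds the pairs $(y,z)$, each with mass $M(y,z)$ and standing for $S_y\triangle S_z$. The second holds the sets $S\subseteq V\setminus\{1\}$, each with mass $e^{-\lambda-\ell h_T(S)}$. We know the total mass of each group, and we can sample from it in $O(m)$ time, by Theorem~\ref{thm:two} or by random coloring. The total mass of the items standing for a cut $S$ is
\[
g(S)=\sum_{T\in\mathcal T}\Big(2\,[h_T(S)\le2]\,e^{-x(S)}+e^{-\lambda-\ell h_T(S)}\Big).
\]
The mass of all items, including those standing for $\emptyset$, is $\Gamma\le s(2Z+ne^{-\theta}+Ae^{-\lambda})\le6sZ$.

A trial draws an item in proportion to its mass. It rejects $\emptyset$, and it accepts a cut $S$ with probability $\min\{1,e^{-x(S)}/g(S)\}$. This takes $O(m+sn)$ time. We repeat, with the same trees, until a trial accepts. Given $\mathcal T$, the output is $S$ with probability
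\[
\frac{\min\{g(S),e^{-x(S)}\}}{Z_{\mathcal T}},\qquad\text{where}\quad Z_{\mathcal T}=\sum_{S'}\min\{g(S'),e^{-x(S')}\}\le Z,
\]
and the expected number of trials is $\Gamma/Z_{\mathcal T}$.

Call $S$ \emph{covered} if $g(S)\ge e^{-x(S)}$. We claim that each cut is covered with probability at least $1-\delta$. Let $\alpha=x(S)/\lambda$, and suppose that some tree has $h_T(S)\le2.9\alpha$. If $h_T(S)\le2$, the first group of $T$ covers $S$. Otherwise $\alpha\ge30/29$, so
\[
x(S)-\lambda=(\alpha-1)\lambda\ge\alpha\lambda/30\ge2.9\alpha\ell\ge\ell h_T(S),
\]
and the second group covers $S$. This proves the claim.

The claim and $Z_{\mathcal T}\le Z$ give $\tilde\mu(S)\ge(1-\delta)\mu_x(S)\ge e^{-\eta}\mu_x(S)$, since $\delta\le\eta/2$. The claim also gives $\E[Z-Z_{\mathcal T}]\le\delta Z$. The cut $S^*$ is always covered, so $Z_{\mathcal T}\ge e^{-\lambda}\ge Z/B$ by Lemma~\ref{lem:slow}(b). Therefore
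\[
\E\Big[\frac{Z}{Z_{\mathcal T}}\Big]=1+\E\Big[\frac{Z-Z_{\mathcal T}}{Z_{\mathcal T}}\Big]\le1+\delta B=1+\eta .
\]
Hence $\tilde\mu(S)\le\mu_x(S)\,\E[Z/Z_{\mathcal T}]\le e^\eta\mu_x(S)$. The expected number of trials is at most $6s(1+\eta)$, so the trials take $O(m\log n+n\log^2n)$ expected time.
\end{proof}

\section{The Private Algorithm}
We keep the two stages of Gupta et al.~\cite{GLMRT}: choose a padding, then sample a cut. Our first stage differs in that it has only $O(\log n)$ candidates and penalizes their excess.

Let $\eta=1/\lceil8/\eps\rceil$ and $x=\eta w$. Let $b=Ck\ell$, where $C\ge8$ is an absolute constant fixed in Section~\ref{sec:time}. Let $J=O(\log n)$ be the least integer with $2^J/n\ge b$. For $0\le j\le J$, obtain $x_j$ from $x$ by adding $2^j/n$ to the weight of every pair $\{1,v\}$. Write $\lambda_j=\lambda(x_j)$ and $\xi_j=\xi(x_j)$, and define
\[
d_j=\max\{0,\ b-\lambda_j,\ \lambda_{j-1}-b\},
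\]
omitting the last term when $j=0$. The algorithm is as follows.
\begin{enumerate}
\item Choose $j\in\{0,\dots,J\}$ with probability $p_j$ proportional to $e^{-d_j-\xi_j}$.
\item If $k=2$ and $\lambda_j\ge100\ell$, output a cut of $x_j$ drawn by Lemma~\ref{lem:fast}. Otherwise output a $k$-cut of $x_j$ drawn by Lemma~\ref{lem:slow}(a).
\end{enumerate}
Every $k$-cut separates vertex $1$ from some vertex, so $\lambda_J\ge b$. The least $j$ with $\lambda_j\ge b$ has $d_j=0$, and it has $\xi_j=0$ by Lemma~\ref{lem:exactpack}. The normalizing sum in step~1 is thus at least $1$, and
\begin{equation}\label{eq:p}
p_j\le e^{-d_j-\xi_j}.
\end{equation}

\subsection{Privacy and error}
\begin{lemma}\label{lem:privacy}
The algorithm is $\eps$-private.
\end{lemma}
\begin{proof}
The parameters $\eta$, $b$ and $J$ do not depend on $w$. Passing to a neighbor changes $x_j(Q)$ by at most $\eta$ for every $j$ and every partition $Q$. Hence each of $\lambda_j$, $d_j$ and $\xi_j$ changes by at most $\eta$. Taking the normalizing sums into account, $p_j$ changes by a factor of at most $e^{4\eta}$, and $\mu_{x_j}(P)$ by a factor of at most $e^{2\eta}$. On each of the two inputs, whichever sampler is used, step~2 outputs $P$ with probability within a factor $e^\eta$ of $\mu_{x_j}(P)$. So the probability of each outcome $(j,P)$ changes by a factor of at most $e^{8\eta}\le e^\eps$.
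\end{proof}

\begin{lemma}\label{lem:error}
The error is $O(k\log n/\eps)$, both in expectation and with probability $1-O(n^{-2})$.
\end{lemma}
\begin{proof}
We have $\lambda_0\le\lambda(x)+1$. For $j\ge1$ we have $x_j\le2x_{j-1}$ on every pair, so $\lambda_j\le2\lambda_{j-1}\le2b+2d_j$. Since $x(P)\le x_j(P)$, the outcome $(j,P)$ satisfies
\[
\eta\cdot\text{error}=x(P)-\lambda(x)\le2b+2d_j+\big(x_j(P)-\lambda_j\big).
\]
By \eqref{eq:p}, $\Pr[d_j\ge\gamma]\le(J+1)e^{-\gamma}$. So $d_j=O(\log n)$, in expectation and with probability $1-O(n^{-2})$.

Conditioned on any $j$ with $\lambda_j\ge4k\ell$, Lemma~\ref{lem:slow}(b) bounds the last term by $O(k\ell)$ in both senses. If $\lambda_j<4k\ell$ then $d_j\ge4k\ell$, which happens with probability at most $(J+1)n^{-8}$. In that case $P$ is drawn exactly from $\mu_{x_j}$, so $\Pr[x_j(P)-\lambda_j\ge\gamma]\le k^ne^{-\gamma}$ and the last term has conditional expectation at most $n\ln k+1$. This case adds $O(1)$ to the expectation. Dividing by $\eta$ finishes the proof.
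\end{proof}

\subsection{Running time}\label{sec:time}
By Lemmas~\ref{lem:privacy} and~\ref{lem:error}, only the time bounds remain.

\begin{proof}[Proof of Theorem~\ref{thm:k}]
Compute each $\lambda_j$ by Thorup's deterministic $n^{O(k)}$ time minimum $k$-cut algorithm~\cite{Thorup}, and each $\xi_j$ by Lemma~\ref{lem:exactpack}. By \eqref{eq:p}, the expected time of step~2 is at most
\[
\sum_jp_j\,Be^{\xi_j}n^{O(1)}\le(J+1)B\,n^{O(1)}=n^{O(k)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute a minimum cut of each $x_j$. These are the $O(\log n)$ minimum cuts in the statement, and they give all the $d_j$. We cannot afford to compute all the $\xi_j$, so we carry out step~1 by rejection. In each round, draw $j$ with probability proportional to $e^{-d_j}$ and accept it with probability $e^{-\xi_j}$. The accepted index has the required distribution.

Call $j$ \emph{weak} if $\lambda_j<100\ell$. An index that is not weak has $\xi_j=0$ by Lemma~\ref{lem:exactpack}. It is accepted with no further computation, and step~2 then takes $O(m\log^2n)$ expected time by Lemma~\ref{lem:fast}.

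If a round draws a weak index, we compute $\xi_j$, and we run the sampler of Lemma~\ref{lem:slow}(a) if the index is accepted. The expected cost of such a round is
\[
n^{O(1)}+e^{-\xi_j}\cdot Be^{\xi_j}n^{O(1)}=O(n^a)
\]
for an absolute constant $a$ that does not depend on $C$. Some index has $d_j=0$, and every weak index has $d_j\ge(2C-100)\ell$. So a round draws a weak index with probability at most $(J+1)e^{-(2C-100)\ell}$. Fix $C$ large enough that this is at most $n^{-a}/2$. Then there are at most two rounds in expectation, and weak indices add $O(1)$ to the expected time.
\end{proof}

\end{document}
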